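\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mon}{\operatorname{Mon}}

\title{Soluble embeddings of amalgams of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Higman describes the amalgams of two finite $p$-groups that embed in a finite $p$-group. We solve the corresponding problem for soluble groups. We give a necessary and sufficient condition, which can be checked by an algorithm, for an amalgam of two finite groups to embed in a finite soluble group, and we show that an embedding in an arbitrary soluble group suffices. More generally, we characterize the finitely generated virtually free groups that are residually soluble. The proof rests on an extension theorem for partial automorphisms of finite vector spaces.
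\end{abstract}

\section{Introduction}

Many residual properties of free constructions are proved by passing to the case of finite factors. One then has to know whether two finite groups $G_1,G_2$ with intersection $H$ can be placed together inside a group of a prescribed class. We say that the amalgam $(G_1,G_2;H)$ \emph{embeds} in a group $S$ if some homomorphism $G_1*_HG_2\to S$ is injective on $G_1\cup G_2$.

B.~H.~Neumann \cite{N54} proved that an amalgam of two finite groups always embeds in a finite group. In 1964 Higman \cite{Hi} showed that an amalgam of two finite $p$-groups embeds in a finite $p$-group if and only if $G_1$ and $G_2$ have chief series that induce the same series on $H$. His theorem was extended to HNN-extensions by Chatzidakis \cite{Ch} and to graphs of groups by Wilkes \cite{W}, and a refinement of it is one of the main tools in the work of Aschenbrenner and Friedl \cite{AF} on $3$-manifold groups. The corresponding question for soluble groups goes back to \cite{N60}.

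\begin{question}\label{q1}
When does an amalgam of two finite groups embed in a finite soluble group?
\end{question}

In the language of \cite[Section 9.2]{RZ}, this asks when a free prosoluble product of two finite soluble groups with amalgamation is proper. Finitely generated virtually free groups are exactly the fundamental groups of finite graphs of finite groups \cite{KPS}, and so Question \ref{q1} has the following more general form.

\begin{question}\label{q2}
Which finitely generated virtually free groups are residually finite soluble, or residually soluble? Can this be decided?
\end{question}

Sufficient conditions can be found in \cite{N60,KM}. The work closest to ours is that of Leinen \cite{Le}, who carried Higman's construction over to classes of soluble groups and determined the supersoluble amalgamation bases. For a normal amalgamated subgroup and the class of finite $\pi$-groups there is a criterion of Tumanova \cite{T}. As far as we know, neither a criterion nor an algorithm was available for general $H$. The difficulty is that a factor of $H$ may be a non-cyclic subspace of a factor of $G_i$ which is not $G_i$-invariant, so that $G_i$ acts on it only by partial automorphisms. In this paper we answer both questions.

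A \emph{partial automorphism} of a vector space $V$ is a linear isomorphism between two subspaces. Let $\Phi$ be a set of partial automorphisms. The \emph{monodromy group} $\Mon(U)$ of a subspace $U\le V$ is the group of those automorphisms of $U$ that are restrictions of composites of elements of $\Phi$ and their inverses.

An \emph{elementary series} of a finite group is a series of normal subgroups, running from the whole group to $1$, with elementary abelian factors. Elementary series of $G_1$ and $G_2$ are \emph{compatible} if they have the same set of intersections with $H$. In that case each non-trivial factor $V$ of the induced series of $H$ is a subspace of a factor of $G_1$ and also of a factor of $G_2$. Conjugation by $g\in G_1\cup G_2$ therefore gives a partial automorphism $V\cap g^{-1}Vg\to gVg^{-1}\cap V$ of $V$. We take monodromy groups with respect to all these partial automorphisms.

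\begin{thm}\label{amalgam}
Let $G_1,G_2$ be finite groups with intersection $H$. The following are equivalent:
\begin{itemize}
\item[(i)] the amalgam $(G_1,G_2;H)$ embeds in a finite soluble group;
\item[(ii)] it embeds in a soluble group;
\item[(iii)] $G_1$ and $G_2$ have compatible elementary series such that $\Mon(U)$ is soluble for every subspace $U$ of every factor of the induced series of $H$.
\end{itemize}
In particular, these conditions are decidable.
\end{thm}

The same criterion holds for every finite graph of finite groups (see Theorem \ref{graphs of groups}). It has the following consequence, where $G^{(\omega)}$ is the intersection of the terms of the derived series of $G$.

\begin{thm}\label{virtually free}
Let $G$ be a finitely generated virtually free group. Then $G/G^{(\omega)}$ is virtually free and residually finite soluble. There is an algorithm which, given $G$ as a finite graph of finite groups, computes such a decomposition of $G/G^{(\omega)}$ and decides whether $G$ is residually soluble.
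\end{thm}

We also deduce that the class of finite soluble groups has the weak amalgamation property (see Corollary \ref{weak}).

The necessity of condition (iii) is easy. Its sufficiency reduces to the next theorem, whose proof occupies most of the paper. It is a linear counterpart of the extension problems for partial permutations studied in \cite{HL,EG}.

\begin{thm}\label{linear intro}
Let $\Phi$ be a set of partial automorphisms of a finite-dimensional vector space $V$ over a finite field. There exist a finite vector space $W\ge V$ and a soluble subgroup of $GL(W)$ containing an extension of each element of $\Phi$ if and only if $\Mon(U)$ is soluble for every $U\le V$.
\end{thm}

The paper is organized as follows. In Section 2 we restate the extension problem in terms of graphs of vector spaces and their soluble covers. Section 3 shows that such a problem can always be solved away from a very sparse set of edges. In Section 4 we use this to solve the problems of rank two in which no vector can be moved far, and we deduce one special case of Theorem \ref{linear intro}. This special case drives the induction of Section 5, which deals with problems where closed paths act trivially. Theorem \ref{linear intro} is proved in Section 6 and Theorem \ref{virtually free} in Section 7. Section 8 contains the proof of Theorem \ref{amalgam}, some consequences and examples.

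We use only elementary group theory and Bass--Serre theory, for which we refer to \cite{S}. All fields and vector spaces are finite, and maps are written on the left.

\section{Preliminary Results}

Graphs are finite, with the exception of universal covers and Bass--Serre trees. They may be disconnected and may have loops and multiple edges. An edge $e$ has ends $d_0e$ and $d_1e$, and a path may traverse it in either direction. A path is \emph{reduced} if it has no backtracking.

Let $R$ be a graph, $\Omega$ a non-empty finite set, and $\pi_e$ a permutation of $\Omega$ for each edge $e$. These data define a \emph{cover} of $R$ with vertices $(v,\omega)$ and with edges $(e,\omega)$ going from $(d_0e,\omega)$ to $(d_1e,\pi_e\omega)$. The elements of $\Omega$ are called \emph{sheets}. The cover is \emph{soluble} if the $\pi_e$ generate a soluble group.

Since wreath products of finite soluble groups are soluble, a soluble cover of a soluble cover is a soluble cover. The fibre product of finitely many soluble covers is a soluble cover of each of them. The cover with $\Omega=\F_2^{E(R)}$, in which $\pi_e$ adds the basis vector $e$, has larger girth than $R$ unless $R$ is a forest. Thus there are soluble covers of arbitrarily large girth.

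\begin{deff}
A \emph{linear system} $\V$ on $R$ over a field $K$ consists of $K$-spaces $V_v$ and $V_e$, for the vertices and edges of $R$, and injective linear maps $\partial_i:V_e\to V_{d_ie}$ $(i=0,1)$. The \emph{transport} along $e$ is the partial map $\partial_1\partial_0^{-1}$, and the transport along a path is the corresponding composite of such maps and their inverses. For $U\le V_v$ we denote by $\Mon(U)$ the group of automorphisms of $U$ induced by transport along closed paths at $v$.
\end{deff}

A \emph{subsystem} $\U$ of $\V$ is a family of subspaces $U_v\le V_v$ closed under transport. Its edge spaces are $U_e=\partial_0^{-1}U_{d_0e}=\partial_1^{-1}U_{d_1e}$, and the quotient $\V/\U$ is again a linear system. The \emph{support} of a system is the subgraph on which its spaces are non-zero.

A \emph{labelling} $f$ of $\V$ with values in a vector space $W$ is a family of linear maps $f_v:V_v\to W$. It is \emph{injective} if all $f_v$ are injective. It is \emph{exact} at $e$ if $f\partial_0=f\partial_1$ on $V_e$; otherwise $e$ is a \emph{defect} of $f$. A labelling without defects is called exact, and its kernels form a subsystem.

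When we pass to a cover, we pull back all systems, labellings and subgraphs and keep their names.

\begin{deff}\label{soluble system}
A linear system is \emph{soluble} if it has an injective labelling $f$ with values in some $W$, and there is a soluble group $Q\le GL(W)$ such that for every edge $e$ one has $f\partial_1=g_ef\partial_0$ on $V_e$ for some $g_e\in Q$.
\end{deff}

If $K'$ is an extension of $K$ and $\V\otimes K'$ is soluble, then so is $\V$, by restriction of scalars.

\begin{lem}\label{covers}
The following are equivalent:
\begin{itemize}
\item[(i)] $\V$ is soluble;
\item[(ii)] on some soluble cover, $\V$ has an exact injective labelling;
\item[(iii)] the pull-back of $\V$ to some soluble cover is soluble.
\end{itemize}
\end{lem}

\begin{proof}
Assume (i). Take $\Omega=Q$, let $\pi_e$ be left multiplication by $g_e$, and put $f_{(v,q)}=q^{-1}f_v$. This gives (ii), which clearly implies (iii). Assume (iii), with a labelling $f$ and a group $Q\le GL(W)$. Then the maps $(f_{(v,\omega)})_{\omega\in\Omega}:V_v\to W^\Omega$ and the group $Q\wr\langle\pi_e\mid e\in E(R)\rangle$ give (i).
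\end{proof}

\begin{lem}\label{basic}
A linear system $\V$ is soluble in each of the following cases:
\begin{itemize}
\item[(i)] its support is a forest;
\item[(ii)] it has a subsystem $\U$ such that $\U$ and $\V/\U$ are soluble;
\item[(iii)] it becomes soluble after deleting some edges $e$ with $\dim V_e\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $W$ large and construct an exact injective labelling vertex by vertex along each tree.

(ii) Passing to a soluble cover, we may assume that $\U$ and $\V/\U$ have exact injective labellings $h$ and $f$, with values in $W_1$ and $W_2$. Extend each $h_v$ to $V_v$. On $V_e$ the map $h\partial_1-h\partial_0$ vanishes on $U_e=\ker f\partial_0$, so it equals $\mu_ef\partial_0$ for some linear map $\mu_e:W_2\to W_1$. Hence we can use the labelling $(h,f)$ and the abelian group of all maps $(w_1,w_2)\mapsto(w_1+\mu w_2,w_2)$.

(iii) Let $f,W,Q$ be as in Definition \ref{soluble system} for the smaller graph. We may assume that $W$ is the additive group of an extension field of $K$. Embed $W$ in $W^Q$ by $w\mapsto(qw)_{q\in Q}$. The action of $Q$ on $W$ is then induced by permutations of the coordinates, and every non-zero vector of $W$ has all its coordinates non-zero. So the soluble monomial group $W^*\wr Q$ extends the action of $Q$ and can send any non-zero vector of $W$ to any other. This provides $g_e$ for the deleted edges.
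\end{proof}

\section{Labellings with sparse defects}

For a subgraph $\Gamma$ we write $\Gamma^r$ for the union of the paths of length at most $r$ that start in $\Gamma$.

\begin{deff}
A subgraph $\Gamma$ is \emph{$D$-convex} if every reduced path of length at most $D$ with both ends in $\Gamma$ lies in $\Gamma$. It is \emph{$D$-sparse} if in addition it is a forest.
\end{deff}

Equivalently, $\Gamma$ is $D$-sparse if the components of its preimage in the universal cover are finite and lie at mutual distances greater than $D$. Both properties pass to covers. If $\Gamma$ is $D$-sparse and $D>2r$, then $\Gamma^r$ is $(D-2r)$-sparse.

\begin{lem}\label{sparse}
Let $f$ be a labelling of a linear system on $R$ whose kernels form a subsystem, and let $\Gamma$ be a $3D$-sparse subgraph, $D\ge1$. Then on some soluble cover there are a labelling $f'$ with the same kernels as $f$ and a $D$-sparse subgraph $\Gamma'\supseteq\Gamma$ such that every defect of $f'$ belongs to $\Gamma'$ and lies over a defect of $f$.
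\end{lem}

\begin{proof}
Let $f$ take values in $W$, and let $\delta$ bound the number of edges in a component of $\Gamma$. Put
$$n=|GL(W)|,\qquad \rho=3D+2\delta,\qquad N=2n(\rho+1).$$
We may assume that the girth of $R$ exceeds $N+\rho$. On each edge space $f\partial_0$ and $f\partial_1$ have the same kernel, so they differ by an element of $GL(W)$.

\medskip
\emph{Step 1. We may assume that every connected subgraph with at most $N$ edges contains fewer than $n$ defects.}

In any cover of $R$ such a subgraph is a lift of a subtree $T$ of $R$, and there are finitely many such $T$. Suppose that we have reached a soluble cover, with a labelling again called $f$, in which the largest number $m$ of defects on a lift of $T$ is at least $n$.

We build a further cover with $\Omega=GL(W)$ and put the labelling $gf$ on the sheet $g$. Fix a transitive cyclic group $\Pi$ of permutations of $\Omega$. The lifts of $T$ are pairwise disjoint. In each lift $T'$ with $m$ defects choose a root and distinct defects $e_g$, $g\in\Omega$. All edges that have not been chosen receive the identity permutation. To the edges $e_g$ we assign elements of $\Pi$ in order of their distance from the root. When we come to $e_g$, the lift of $T'$ with its root on the sheet $g$ arrives at $e_g$ on a sheet that is already determined. Some sheet at the other end of $e_g$ gives the same map on $V_{e_g}$, and we choose the element of $\Pi$ that joins these two sheets.

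In the new cover the lift of $T'$ with its root on the sheet $g$ has no defect over $e_g$, and every defect lies over an old defect. Thus $m$ has decreased, while the corresponding numbers for the other subtrees have not increased. Finitely many repetitions complete Step 1.

\medskip
\emph{Step 2. The defects now lie in a $\rho$-sparse subgraph $\Theta$.}

We partition the defects into classes and attach to each class of size $j$ a connected subgraph that contains it and has at most $j(\rho+1)-\rho$ edges. We start with singletons. Whenever two of the subgraphs are at distance at most $\rho$, we join them by a shortest path and merge the classes. If both classes have size less than $n$, the new subgraph has at most $N$ edges, so by Step 1 the new class also has size less than $n$. We end with trees of at most $N$ edges at mutual distances greater than $\rho$. By the assumption on the girth, their union $\Theta$ is $\rho$-sparse.

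\medskip
\emph{Step 3. Construction of $\Gamma'$.}

Work in the universal cover. Enlarge each component of $\Theta$ by adding the components of $\Gamma$ at distance at most $D$ from it, together with the geodesics leading to them. The enlarged trees are finite, and their mutual distances exceed $\rho-2(D+\delta)=D$. A component of $\Gamma$ that has not been used is at distance greater than $D$ from $\Theta$, greater than $3D$ from the other components of $\Gamma$, and hence greater than $2D$ from the added geodesics. So the union of $\Gamma$, $\Theta$ and these geodesics is the preimage of a $D$-sparse subgraph $\Gamma'$.
\end{proof}

\section{Aperiodic systems}

A linear system is \emph{$L$-aperiodic}, where $L\ge1$, if no non-zero vector can be transported along a reduced path of length $L$. It is \emph{aperiodic} if this holds for some $L$. The property passes to covers, subgraphs and extensions of the field.

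\begin{lem}\label{generated}
Let $\V$ be $L$-aperiodic and let $\Gamma$ be a $2L$-convex subgraph. Then the vectors that can be transported to a vertex of $\Gamma$, together with the zero vectors, form a subsystem $\V_\Gamma$. It vanishes at the vertices at distance at least $L$ from $\Gamma$, so its support lies in $\Gamma^L$.
\end{lem}

\begin{proof}
If a non-zero vector of $V_v$ can be transported to $\Gamma$, then this can be done along a reduced path of length less than $L$ that meets $\Gamma$ only in its last vertex. By convexity at most one such path starts at $v$. So the vectors in question form a subspace of $V_v$. Closure under transport is clear.
\end{proof}

\subsection{Edge spaces of dimension two}

\begin{prop}\label{rank two}
An aperiodic linear system whose edge spaces have dimension at most $2$ is soluble.
\end{prop}

The idea is to construct a labelling that vanishes at one end of each of its defects. This allows us to lower the dimension at the defects and to apply Lemma \ref{basic}(iii).

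\begin{proof}
Let $\V$ be an $L$-aperiodic system on $R$. By Lemma \ref{covers} we may assume that the girth of $R$ exceeds $20L$. Let $t$ be the number of edges of $R$. For $Y\subseteq E(R)$ and a cover $R'$ of $R$, let $R'_Y$ consist of all the vertices of $R'$ and of the edges over $Y$. We prove the following by induction on $|Y|$.

\begin{itemize}
\item[$(*)$] There is $D(Y)\ge2L$ such that, for every soluble cover $R'$ of $R$ and every $D(Y)$-sparse subgraph $\Sigma$ of $R'$, the restriction of $\V/\V_\Sigma$ to $R'_Y$ is soluble.
\end{itemize}

The case $Y=\emptyset$ is trivial, and the case $Y=E(R)$, $\Sigma=\emptyset$ is the proposition. Suppose that $(*)$ holds for $Y$, and let $Y'=Y\cup\{z\}$. Put
$$D_t=20L,\qquad D_{j-1}=3D_j+D(Y)+6L\quad(1\le j\le t),$$
and $D(Y')=3D_0+8L+2$. Let $\Sigma$ be a $D(Y')$-sparse subgraph of a soluble cover $R'$. Let $Z$ be the preimage in $R'$ of the edge $z$ with its ends. It is a $10L$-sparse union of disjoint edges. By Lemma \ref{covers} we may replace $R'$ by soluble covers of it, and we shall do so several times.

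\medskip
\emph{Step 1. Construction of labellings $f_0,\dots,f_t$.}

Apply Lemma \ref{sparse} to the subgraph $\Sigma^{4L+1}$ and to any labelling with kernel $\V_Z$. We obtain a labelling with kernel $\V_Z$ whose defects lie in a $D_0$-sparse subgraph $\Gamma_0\supseteq\Sigma^{4L+1}$. Replace this labelling by zero at the vertices of $\Sigma^{4L}$ and call the result $f_0$. Its defects still lie in $\Gamma_0$.

Suppose that $1\le j\le t$ and that a $D_{j-1}$-sparse subgraph $\Gamma_{j-1}$ has been constructed. Then $\Gamma_{j-1}^{3L}$ is $D(Y)$-sparse. A soluble cover of $R'_Y$ extends to one of $R'$, by using the identity permutation on the remaining edges. So $(*)$ and Lemma \ref{covers} give, on a soluble cover, a labelling with kernel $\V_{\Gamma_{j-1}^{3L}}$ that is exact over $Y$. By Lemma \ref{sparse} we obtain a labelling $f_j$ with these two properties whose defects lie in a $D_j$-sparse subgraph $\Gamma_j\supseteq\Gamma_{j-1}$.

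For $0\le j\le t$ let $S_j$ be the set of defects of $f_j$ that lie over $Y'$. By construction:
\begin{itemize}
\item[(a)] $f_0$ vanishes at the vertices of $Z$ and of $\Sigma^{4L}$. The edges of $S_0$ lie in $\Gamma_0$, and their ends are at distance at least $4L$ from $\Sigma$.
\item[(b)] For $j\ge1$, $f_j$ vanishes at the vertices of $\Gamma_{j-1}^{3L}$. The edges of $S_j$ lie in $Z\cap\Gamma_j$, and their ends are at distance at least $3L$ from $\Gamma_{j-1}$.
\item[(c)] All $f_j$ are injective on the spaces of the edges outside $\Lambda=Z^L\cup\Gamma_t^{4L}$.
\end{itemize}
In particular, the sets $S_j$ are pairwise disjoint. Moreover, $\Lambda$ is a forest. Indeed, in the universal cover the components of $Z^L$ have diameter at most $2L+1$, while those of $\Gamma_t^{4L}$ are finite and more than $12L$ apart. So each of the former meets at most one of the latter, and the components of the union are finite.

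Enlarging the spaces of values, we may assume that all $f_j$ take values in one extension field $K'$ of $K$.

\medskip
\emph{Step 2. Combining the labellings.}

Let $\Omega=\F_2^t$, with a basis $\varepsilon_1,\dots,\varepsilon_t$ indexed by the edges of $R$. Put $\Omega_0=\{0\}$, and for $j\ge1$ let $\Omega_j$ be the set of vectors whose first non-zero coordinate is the $j$-th one. We define a cover of $R'_{Y'}$ as follows.
\begin{itemize}
\item An edge of $S_0$ that lies over the $i$-th edge of $R$ acts by adding $\varepsilon_i$.
\item An edge of $S_j$, $j\ge1$, adds $\varepsilon_j$ to the vectors whose first $j-1$ coordinates vanish and fixes the others. Thus it interchanges $\Omega_j$ with $\Omega_0\cup\Omega_{j+1}\cup\dots\cup\Omega_t$.
\item All other edges act trivially.
\end{itemize}
These permutations change each coordinate by a function of the preceding coordinates, so they generate a $2$-group. Call the resulting soluble cover $R^*$. Let $\A$ be the system $\V\otimes K'$ on $R^*$, and let $f$ be its $K'$-linear labelling with values in $K'$ that extends $f_j$ on the sheets from $\Omega_j$, $0\le j\le t$.

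We single out two kinds of edges of $R^*$, which we call \emph{cut edges}. The first are the edges over $S_0$ with an end on the sheet $0$; this end is called \emph{active}. The second are the edges over $S_j$, $j\ge1$, that join different sheets; here the end on a sheet from $\Omega_j$ is called active. The other end of a cut edge is \emph{passive}. By (a) and (b), $f$ vanishes at every passive end.

Let $\Delta$ be obtained from $R^*$ by deleting the cut edges. No edge of $\Delta$ joins the sheet $0$ to another sheet. Also, $f$ is exact on $\Delta$. Indeed, at both ends of an edge of $\Delta$ over $S_0$ we have $f=0$ by (b). An edge of $\Delta$ over $S_j$, $j\ge1$, stays on a sheet from some $\Omega_i$ with $1\le i<j$, and $f_i$ is exact on $S_j$. For the other edges the claim is clear.

\medskip
\emph{Step 3. The passive ends are isolated.}

Let $\Xi$ be the subgraph of $\Delta$ consisting of the part of $\Delta$ that lies over $\Gamma_0$ on the sheet $0$, the part that lies over $\Sigma^L$, and the ends of all cut edges. We claim that $\Xi$ is $2L$-convex in $\Delta$, and that every passive end is an isolated vertex of $\Xi$ and belongs to only one cut edge. Let $p$ be a reduced path in $\Delta$ of length at most $2L$ with both ends in $\Xi$, and let $\bar p$ be its image in $R'$.

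Suppose that one end of $p$ does not lie over $\Gamma_0$. Then it is an end of a cut edge $e$ over some $S_j$, $j\ge1$, and $\bar p$ avoids $\Gamma_0$ by (b). So both ends of $\bar p$ are in $Z$, whence $\bar p$ lies in $Z$. But $e$ is the only edge over $Z$ at the given end. Hence $p$ is trivial, and $e$ is the only cut edge at that vertex.

Suppose now that both ends lie over $\Gamma_0$, so that $\bar p$ lies in $\Gamma_0$. If $p$ is on the sheet $0$, or if both its ends lie over $\Sigma^L$, then $p$ lies in $\Xi$, and neither end is passive. Otherwise, by (a), the ends of $p$ are the passive ends of cut edges $e,e'$ over $S_0$. Unless $p$ is trivial and $e=e'$, the path formed by $e,p,e'$ is a reduced path over $\Gamma_0$ of length at most $2L+2$ that starts and ends on the sheet $0$. Its edges lie over distinct edges of $R$, and none of them lies over $S_j$ with $j\ge1$. So the change of sheet along it is a non-empty sum of distinct basis vectors. This is a contradiction, and the claim follows.

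\medskip
\emph{Step 4. Conclusion.}

For a cut edge $e$ let $N_e\le A_e$ be the kernel of $f$ at the active end, so that $\dim A_e/N_e\le1$. Let $\mathcal S$ be the pull-back of $\V_\Sigma\otimes K'$ to $R^*$. Let $\N$ be the smallest subsystem of $\A|_\Delta$ that contains $\mathcal S$ and the images of each $N_e$ at both ends of $e$.

The labelling $f$ is exact on $\Delta$ and vanishes on these generators, so it vanishes on $\N$. Hence at the active end of a cut edge $e$ the preimage of $\N$ in $A_e$ is $N_e$. The same holds at the passive end $w$. To see this, note that all generators are located at vertices of $\Xi$, and that by Step 3 the only ones at $w$ come from $N_e$. Their transports in $\Delta$ form a subsystem that vanishes at distance at least $L$ from $w$, and whose space at $w$ is the image of $N_e$, since the girth exceeds $2L$. The remaining generators lie in $(\A|_\Delta)_{\Xi\setminus\{w\}}$. By Step 3 these two subsystems have disjoint supports, so their sum is a subsystem, and it contains $\N$.

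Thus $\N$ is a subsystem of $\A$ on the whole of $R^*$, with the spaces $N_e$ on the cut edges. Its support consists of a part of $\Xi^L$ and of some cut edges, so it lies over the forest $\Lambda$. By Lemma \ref{basic}(i), $\N/\mathcal S$ is soluble.

On $\Delta$ the labelling $f$ induces an exact labelling of $\A/\N$. By (c), its kernel has edge spaces of dimension at most $1$ outside the preimage of $\Lambda$, and so is soluble by Lemma \ref{basic}(i) and (iii). By Lemma \ref{basic}(ii) the restriction of $\A/\N$ to $\Delta$ is soluble. The cut edges have spaces of dimension at most $1$ in $\A/\N$, so $\A/\N$ is soluble by Lemma \ref{basic}(iii). Hence $\A/\mathcal S$ is soluble by Lemma \ref{basic}(ii). By Lemma \ref{covers} this proves $(*)$ for $Y'$.
\end{proof}

\subsection{Three families of partial transvections}

Proposition \ref{rank two} will be used only through the following special case of Theorem \ref{linear intro}.

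\begin{prop}\label{three}
Let $C$ be a vector space over $K$. For $\lambda\in K$, $\mu\in\operatorname{Hom}(C,K)$ and $\nu\in C$ consider the following partial automorphisms of $Ka\oplus Kb\oplus C$, where $c$ runs through $C$:
$$\begin{array}{lll}
\alpha_\lambda & \text{on } Ka\oplus Kb: & a\mapsto a,\quad b\mapsto b+\lambda a;\\
\beta_\mu & \text{on } Ka\oplus Kb\oplus C: & a\mapsto a,\quad b\mapsto b,\quad c\mapsto c+\mu(c)b;\\
\gamma_\nu & \text{on } Ka\oplus C: & a\mapsto a+\nu,\quad c\mapsto c.
\end{array}$$
Then all of them extend to elements of one soluble group of automorphisms of a larger vector space.
\end{prop}

\begin{proof}
Let $B$ have a basis $b_\xi$, $\xi\in C$, with $b_0=b$, and put $W=Ka\oplus B\oplus C$. Extend $\beta_\mu$ to $W$ by the identity on $B$, and extend $\gamma_\nu$ by $b_\xi\mapsto b_{\xi+\nu}$. Let $Q$ be the group generated by these extensions. The normal closure of the $\beta_\mu$ acts trivially on $B$ and on $W/B$, and the $\gamma_\nu$ commute. So $Q$ is metabelian.

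Let $\mathcal P$ be the set of pairs $(a+\nu+y,\,b_\nu)$, where $\nu\in C$ and $y\in B$ has zero coefficient at $b_\nu$. It contains $(a,b)$ and is invariant under the generators of $Q$. For $P\in\mathcal P$ let $j_P:Ka\oplus Kb\to W$ be the linear map that sends $(a,b)$ to $P$. A vector in the image of $j_P$ with a non-zero coefficient at $a$ determines $\nu$ and $y$. Therefore
\begin{equation}\label{planes}
j_P(u)=j_{P'}(u')\ \text{ and }\ P\ne P'\quad\Longrightarrow\quad u\in Kb.
\end{equation}

Consider the complete bipartite graph on $\mathcal P$ and $K$. Put the space $W$ at each vertex $\kappa\in K$, and the space $Ka\oplus Kb$ at each vertex $P\in\mathcal P$ and on each edge. The space of the edge joining $P$ to $\kappa$ maps to the vertex $P$ by the identity and to the vertex $\kappa$ by $j_P\alpha_\kappa$. Every reduced path of length $5$ contains a subpath $P',\kappa,P,\kappa',P''$. If a vector is transported along it and equals $u$ at $P$, then $\alpha_\kappa u$ and $\alpha_{\kappa'}u$ lie in $Kb$ by (\ref{planes}). Since $\kappa\ne\kappa'$, we get $u=0$. So this system is aperiodic.

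By Proposition \ref{rank two} there are injective maps $f_\kappa:W\to W'$ and a soluble group $S\le GL(W')$ such that, for each $P$, the maps $f_\kappa j_P\alpha_\kappa$ $(\kappa\in K)$ lie in one $S$-orbit. Hence
\begin{equation}\label{shift}
f_\kappa j_P\alpha_\lambda\in Sf_{\kappa-\lambda}j_P\qquad(\kappa,\lambda\in K,\ P\in\mathcal P).
\end{equation}
Embed $W$ in $(W')^{K\times Q}$ by $w\mapsto(f_\kappa(qw))_{\kappa,q}$, and let the soluble group $S\wr(K\times Q)$ act on this space. The action of $Q$ on $W$ is induced by right translations of the index $q$. Every $q\in Q$ restricts on $Ka\oplus Kb$ to some $j_P$. So by (\ref{shift}) the map $\alpha_\lambda$ is induced by a translation of the index $\kappa$, followed by an element of the base group.
\end{proof}

\section{Untwisted systems}

A linear system is \emph{untwisted} if the transport along every closed path is a restriction of the identity. This property passes to covers and to extensions of the field, and it is preserved when edge spaces are replaced by subspaces.

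Let $\V$ be untwisted and let $0\ne U\le V_v$. The \emph{carrier} of $U$ is the union $X$ of the paths starting at $v$ along which the whole of $U$ can be transported. The result of transporting $u\in U$ to a vertex $w$ does not depend on the path, and we denote it by $u(w)$; the meaning of $U(w)$ is similar. It follows that $U$ can be transported along every path in $X$. In a cover, the carrier of $U$ is a component of the preimage of $X$. The carrier of a non-zero vector is that of the line spanned by it.

\subsection{Killing an edge space}

A quotient of an untwisted system need not be untwisted. The next lemma will allow us to avoid this. It is close in spirit to the connected intersection theorem of Haglund and Wise \cite{HW}, and the parity argument in its proof is a familiar one (cf.\ \cite{AS}).

Call a subgraph $A$ \emph{tight} if, for every carrier $X$, any two vertices of $A\cap X$ are joined by a path in $A\cap X$.

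\begin{lem}\label{gate}
Let $\V$ be an untwisted system on $R$ and let $B$ be a subgraph. Then $B$ has an isomorphic lift to a soluble cover such that
\begin{itemize}
\item[(i)] $B$ is tight;
\item[(ii)] for every vertex $v$, all the vectors of $V_v$ that can be transported to $B$ can be transported to $B$ along one and the same path.
\end{itemize}
\end{lem}

\begin{proof}
An isomorphic lift of a tight subgraph to a cover is tight: project a path, replace it by one in the subgraph, and lift back. Further, any subgraph $A$ has a tight isomorphic lift to a soluble cover. Indeed, take $\Omega=\F_2^{E(R)\setminus E(A)}$, let an edge outside $A$ add its basis vector, let the edges of $A$ act trivially, and lift $A$ to the sheet $0$. Consider a path in a carrier between two vertices of this lift. Its projection lies in a carrier $X$ and uses each edge outside $A$ an even number of times. The edges used an odd number of times lie in $A\cap X$ and contain a path with the same ends, which we lift to the sheet $0$.

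List all non-zero subspaces of the vertex spaces of $B$ as $U_1,\dots,U_n$, in order of non-increasing dimension, with $U_i\le V_{y_i}$. Make $A_0=B$ tight. For $i=1,\dots,n$ in turn, let $X_i$ be the carrier of $U_i$ in the current cover, put $A_i=A_{i-1}\cup X_i$, and replace $A_i$ by a tight isomorphic lift. In the final cover all $A_i$ are tight, and $X_i$ is still the carrier of $U_i$. In particular (i) holds.

For a vertex $v$ of $A_n$ outside $B$ let $i(v)$ be the least $i$ with $v\in X_i$, and put $G(v)=U_{i(v)}(v)$. We claim that
$$U_l(v)\le G(v)\quad\text{whenever } v\in X_l\setminus B.$$
We use induction on $l$ and may assume that $i(v)<l$. Then $v\in A_{l-1}$, so there is a path from $y_l$ to $v$ in $A_{l-1}\cap X_l$. We use a second induction on its length. Its last edge $e$, going from $w$ to $v$, lies in $X_i$ for some $i<l$. The subspace $U=U_l(w)+U_i(w)$ can be transported to $B$. This is trivial if $w\in B$, and otherwise both summands lie in $G(w)$ by the two inductions. Either $U=U_i(w)$ or $\dim U>\dim U_i$, so in both cases $U=U_s(w)$ for some $s\le i$. Since $U$ can be transported along $e$, we have $v\in X_s$ and $U_l(v)\le U_s(v)\le G(v)$, as claimed.

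If $v\notin B$, a non-zero vector of $V_v$ that can be transported to $B$ spans some $U_l(v)$ and so lies in $G(v)$. This proves (ii).
\end{proof}

Call an edge $e$ \emph{good} if there is a subsystem $\U$ of $\V$ such that $U_e=V_e$, the system $\U$ has an exact injective labelling, and $\V/\U$ is untwisted. Any edge that maps to a good edge under a covering map is good.

\begin{lem}\label{good}
If $\V$ is an untwisted system on $R$, then all edges of some soluble cover of $R$ are good.
\end{lem}

\begin{proof}
We first show, by induction on $\dim V_e$, that a given edge $e$ has a good lift to some soluble cover. If $V_e=0$, take $\U=0$. Otherwise choose $0\ne m\in\partial_0V_e$, let $B$ be its carrier, and pass to the cover given by Lemma \ref{gate}. There $B$ is still the carrier of $m$, and we replace $e$ by its lift in $B$. The lines $M_y=Km(y)$, $y\in B$, together with the zero spaces at the other vertices, form a subsystem $\M$ with an obvious exact injective labelling.

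We check that $\V/\M$ is untwisted. A transport in $\V/\M$ is a transport in $\V$ during which one may add a multiple of $m(y)$ at any vertex $y\in B$. Suppose that it takes $u\in V_v$ around a closed path to $u'\in V_v$. We have to show that $u'-u\in M_v$, and we may assume that $u\ne0$. If the path avoids $B$, then $u=u'$. Otherwise, since $B$ is tight and connected, each part of the path between consecutive visits to $B$ can be replaced by a path in $B$ with the same effect on the transported vector. As $m$ can be transported along every path in $B$, all additions can then be postponed to the last visit $y$. Thus $u$ and $u'$ can be transported to $y$ in $\V$, and
$$u'(y)=u(y)+c\,m(y)\quad\text{for some } c\in K.$$
By Lemma \ref{gate}(ii), $u$ and $u'$ can be transported along a common path to a vertex $y'\in B$. By tightness $u(y)$ can be transported to $y'$ inside $B$, and hence along with $m$. So $u'(y')=u(y')+c\,m(y')$. Going back along the common path, we see that $u'-u$ is a transport of $cm$. Hence $u'-u\in M_v$.

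By induction $e$ has a lift that is good for $\V/\M$. The preimage in $\V$ of the corresponding subsystem is soluble by Lemma \ref{basic}(ii), so it has an exact injective labelling on a further soluble cover. This gives a lift of $e$ that is good for $\V$.

Now let $(e,\omega)$ be a good edge of a soluble cover whose permutations generate the group $Q$. Consider the cover with the set of sheets $Q$, on which these permutations act by left multiplication. For $q_0\in Q$ the map $q\mapsto qq_0^{-1}\omega$ induces a covering map that sends $(e,q_0)$ to $(e,\omega)$. So in this cover all lifts of $e$ are good. It remains to take the fibre product over all edges $e$ of $R$.
\end{proof}

\subsection{Solubility}

\begin{prop}\label{untwisted}
Every untwisted linear system is soluble.
\end{prop}

\begin{proof}
We argue, for all fields at once, by induction on the largest dimension $k$ of an edge space of the system $\V$. The case $k=0$ is trivial. Let $k\ge1$. By Lemmas \ref{covers} and \ref{good} we may assume that all edges are good.

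Let $\E$ be a system obtained from $\V$ by keeping the vertex spaces and replacing each edge space $V_\epsilon$ by a subspace $E_\epsilon$. We show that $\E$ is soluble by a second induction, on $\sum\dim E_\epsilon$. We may assume that $E_e\ne0$ for some edge $e$. Let $\U$ be a subsystem of $\V$ that makes $e$ good. We construct three labellings.

First, composing an exact injective labelling of $\U$ with a suitable linear functional, we get an exact labelling $h$ of $\U$, with values in $K$, that is non-zero on $E_e$. Extend each $h_v$ arbitrarily to $V_v$.

Second, replace $E_e$ by the kernel of $h$ on it. By the second induction the resulting system has an exact injective labelling $f$ on a soluble cover. Pass to this cover. We may assume that $f$ takes values in an extension field $K'$ of $K$. Tensor all systems with $K'$, and extend $f$ and $h$ to $K'$-linear labellings with values in $K'$. Note that $f$ is non-zero on every non-zero $E_\epsilon$.

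Third, consider the system obtained from $\V/\U$ by replacing the space of each edge $\epsilon$ with $U_\epsilon=0$ by the kernel of $f$ on $E_\epsilon$. This makes sense because such an edge does not lie over $e$, so that $f$ is exact on $E_\epsilon$. The system is untwisted and all its edge spaces have dimension less than $k$. By the first induction it has an exact injective labelling on a further soluble cover, with values in a $K'$-space $C$. Pass to this cover and regard this labelling as a labelling $g$ of $\V$ with kernel $\U$.

Put $F=fa+hb+g$, a labelling with values in $K'a\oplus K'b\oplus C$. For an edge $\epsilon$ denote by $F_i,f_i,h_i,g_i$ the restrictions to $E_\epsilon$ of the composites of $F,f,h,g$ with $\partial_i$. In the notation of Proposition \ref{three}, over the field $K'$, there are three cases.

\medskip
Case 1: $\epsilon$ lies over $e$. Then $g_0=g_1=0$ and $h_0=h_1$, and $f_1-f_0$ vanishes on $\ker h_0$. So $f_1=f_0+\lambda h_0$ for some $\lambda$, and $F_1=\alpha_\lambda F_0$.

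\smallskip
Case 2: $\epsilon$ does not lie over $e$, and $U_\epsilon\ne0$. Then $f_0=f_1$ and $g_0=g_1$, and $h_1-h_0$ vanishes on $\ker g_0=E_\epsilon\cap U_\epsilon$. So $h_1=h_0+\mu g_0$ for some $\mu$, and $F_1=\beta_\mu F_0$.

\smallskip
Case 3: $U_\epsilon=0$. Then $f_0=f_1$, and $g_1-g_0$ vanishes on $\ker f_0$, so $g_1=g_0+f_0\nu$ for some $\nu\in C$. The maps $g_0,g_1$ are injective, so $h_i=\mu_ig_i$ for some $\mu_0,\mu_1$. Hence $\beta_{-\mu_0}F_0=f_0a+g_0$ takes values in the domain of $\gamma_\nu$, and $F_1=\beta_{\mu_1}\gamma_\nu\beta_{-\mu_0}F_0$.

\medskip
By Proposition \ref{three} all these transitions are realized in one soluble linear group. On the original $K$-spaces $V_v$ the labelling $F$ is injective, because $f$ is. So $\E$ is soluble by Lemma \ref{covers}. The case $\E=\V$ is the proposition.
\end{proof}

\section{Extension of partial automorphisms}

Theorem \ref{linear intro} is the special case of the following theorem in which the graph has one vertex, with the space $V$, and one loop for each element of $\Phi$.

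\begin{thm}\label{linear}
A linear system $\V$ is soluble if and only if $\Mon(U)$ is soluble for every subspace $U$ of every vertex space.
\end{thm}

\begin{proof}
$(\Rightarrow)$ In the notation of Definition \ref{soluble system}, $\Mon(U)$ embeds in the group induced on $f(U)$ by its stabilizer in $Q$.

\medskip
$(\Leftarrow)$ Consider the following condition.
\begin{itemize}
\item[$(C_j)$] If a subspace of dimension at least $j$ can be transported along a closed path, then this transport fixes it pointwise.
\end{itemize}
It holds for large $j$, and $(C_1)$ says that $\V$ is untwisted. Both $(C_j)$ and the solubility of the monodromy groups pass to covers. By Proposition \ref{untwisted} and Lemma \ref{covers} it is enough to show that if $(C_{j+1})$ holds, where $j\ge1$, then $(C_j)$ holds on a soluble cover.

Let $\mathcal P$ be the linear system over $\F_2$ in which $P_x$, for a vertex or an edge $x$, has as a basis the set of $j$-dimensional subspaces of $V_x$. The sum of coordinates is an exact labelling of $\mathcal P$. Let $\mathcal I$ be its kernel. A non-zero vector of $\mathcal I$ involves at least two distinct subspaces, and it can be transported along a path only if their sum can. This sum has dimension greater than $j$, so $\mathcal I$ is untwisted by $(C_{j+1})$. By Proposition \ref{untwisted} and Lemma \ref{basic}(ii), $\mathcal P$ is soluble. Pass to a soluble cover on which $\mathcal P$ has an exact injective labelling. There, a $j$-dimensional subspace that is transported along a closed path is mapped onto itself.

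Let $U\le V_v$ have dimension $j$, and let $X$ be the union of the paths starting at $v$ along which $U$ can be transported. The image of $U$ at a vertex of $X$ is now independent of the path. Identify all these images with $U$ along a maximal subtree of $X$. Then each edge of $X$ defines an element of $\Mon(U)$, and we assign the identity to the other edges. Letting these elements act on $\Omega=\Mon(U)$ by left multiplication, we get a soluble cover. In it, every closed path at a vertex over $v$ along which $U$ can be transported fixes $U$ pointwise. The fibre product of these covers, over all $v$ and $U$, satisfies $(C_j)$.
\end{proof}

\section{Residual solubility of virtually free groups}

Let $\G$ be a finite connected graph of finite groups, with vertex groups $G_v$, edge groups $G_e$ and monomorphisms $\partial_i:G_e\to G_{d_ie}$. Its fundamental group $G$ is generated by the $G_v$ and by elements $t_e$, subject to the relations $t_e\partial_0(x)t_e^{-1}=\partial_1(x)$ for $x\in G_e$, and $t_e=1$ for the edges of a maximal subtree.

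A family $N$ of normal subgroups $N_v\trianglelefteq G_v$ is \emph{compatible} if $\partial_0^{-1}N_{d_0e}=\partial_1^{-1}N_{d_1e}$ for every edge $e$; we denote this subgroup by $N_e$. Such a family defines a quotient graph of groups $\G/N$. Its fundamental group is the quotient of $G$ by the normal closure of the $N_v$.

\begin{deff}
An \emph{elementary series} of $\G$ is a sequence of compatible families
$$G_v=N_v^0\ge N_v^1\ge\dots\ge N_v^n=1$$
in which $N_v^{i-1}/N_v^i$ is an elementary abelian $p_i$-group, for a prime $p_i$ independent of $v$. Its $i$-th \emph{layer} is the linear system over $\F_{p_i}$ formed by the groups $N_v^{i-1}/N_v^i$ and $N_e^{i-1}/N_e^i$, with an additional loop at $v$ for each $g\in G_v$, along which the transport is conjugation by $g$. The series is \emph{admissible} if all monodromy groups of all its layers are soluble.
\end{deff}

\begin{lem}\label{normalizer}
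Let $U\le N_v^{n-1}$ be a subspace in the last layer of an elementary series. Then every automorphism of $U$ induced by the normalizer $N_G(U)$ belongs to $\Mon(U)$.
\end{lem}

\begin{proof}
Let $g\in N_G(U)$, and let $\tilde v$ be the vertex of the Bass--Serre tree corresponding to $G_v$. Then $U$ fixes $\tilde v$ and $g\tilde v$, and hence the geodesic between them. Write $g$ as the product of elements of vertex groups and of elements $t_e^{\pm1}$ that is read along this geodesic, and conjugate $U$ by the factors in turn. Each time an edge is crossed, the current conjugate of $U$ lies in its edge group. By normality and compatibility, all these conjugates lie in the subgroups of the family $N^{n-1}$. So the map $u\mapsto g^{-1}ug$ is the transport along a closed path in the last layer.
\end{proof}

\begin{thm}\label{graphs of groups}
Let $G$ be the fundamental group of a finite graph of finite groups $\G$. The following are equivalent:
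\begin{itemize}
\item[(i)] $G$ is residually finite soluble;
\item[(ii)] $G$ is residually soluble;
\item[(iii)] some homomorphism from $G$ to a soluble group is injective on all vertex groups;
\item[(iv)] $\G$ has an admissible elementary series;
\item[(v)] some homomorphism from $G$ to a finite soluble group is injective on all vertex groups.
\end{itemize}
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

\medskip
(iii)$\Rightarrow$(iv). Let $S$ be the soluble group, and let $m$ be the product of the orders of the vertex groups. In each factor of the derived series of $S$, the elements of order dividing $m$ form a characteristic subgroup, and this subgroup has a finite characteristic series with factors of prime exponent. So $S$ has a finite series of normal subgroups in which every factor either is abelian of prime exponent or is avoided by all vertex groups. Taking preimages in the vertex groups we get an elementary series of $\G$. The spaces of each layer embed in a factor of $S$, and transport is induced by conjugation in $S$. Hence every monodromy group is a section of $S$.

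\medskip
(iv)$\Rightarrow$(v). We use induction on the length $n$ of the series, the case $n=0$ being trivial. The graph of groups $\G/N^{n-1}$ has an admissible series of length $n-1$. So $G$ has a normal subgroup $M$ such that $G/M$ is finite and soluble and $M\cap G_v=N_v^{n-1}$ for all $v$.

The group $M$ acts on the Bass--Serre tree of $G$ with finite quotient, and its vertex stabilizers are conjugates in $G$ of the groups $N_v^{n-1}$. Thus $M$ is the fundamental group of a finite graph of elementary abelian $p_n$-groups, that is, of a linear system $\V$ over $\F_{p_n}$. Transport in $\V$ is induced by conjugation in $M$, so the monodromy groups of $\V$ are soluble by Lemma \ref{normalizer}. By Theorem \ref{linear}, $\V$ is soluble.

Let $f,W,Q,g_e$ be as in Definition \ref{soluble system}. Multiplying the maps $f_v$ by suitable elements of $Q$, we may assume that $g_e=1$ on a maximal subtree. The maps $f_v$ and the elements $g_e$ then define a homomorphism $M\to W\rtimes Q$ that is injective on all vertex stabilizers. Let $M_0$ be the intersection of the finitely many $G$-conjugates of its kernel. Then $M/M_0$ embeds in a finite direct power of $W\rtimes Q$. So $G/M_0$ is finite and soluble, and $M_0\cap G_v=1$ for all $v$.

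\medskip
(v)$\Rightarrow$(i). The kernel acts freely on the Bass--Serre tree, so it is a free group of finite rank. Its characteristic subgroups of $2$-power index are normal in $G$, give finite soluble quotients of $G$, and have trivial intersection.
\end{proof}

\begin{rem}\label{decidable}
Condition (iv) can be checked by a finite search. Indeed, $\G$ has only finitely many elementary series without repetitions. The monodromy groups of a layer are found by closing a finite set of partial maps between finite sets under composition and inversion.
\end{rem}

\begin{proof}[Proof of Theorem \ref{virtually free}]
By \cite{KPS}, $G$ is the fundamental group of a finite graph of finite groups $\G$. The subgroups $N_v=G_v\cap G^{(\omega)}$ form a compatible family $N$, and $N_v=G_v\cap G^{(k)}$ for all $v$ when $k$ is large. So the fundamental group of $\G/N$ maps to $G/G^{(k)}$ injectively on its vertex groups. By Theorem \ref{graphs of groups} it is residually finite soluble. Hence the normal closure of the $N_v$ is the whole of $G^{(\omega)}$, and $G/G^{(\omega)}$ is the fundamental group of $\G/N$. In particular it is virtually free.

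By Theorem \ref{graphs of groups} again, $N$ is the smallest compatible family for which the quotient graph of groups has an admissible series. It can therefore be found by Remark \ref{decidable}, and $G$ is residually soluble exactly when all $N_v$ are trivial.
\end{proof}

\section{Soluble embeddings of amalgams}

\begin{proof}[Proof of Theorem \ref{amalgam}]
Let $\G$ be the graph of groups with one edge that corresponds to $G_1*_HG_2$. By Theorem \ref{graphs of groups}, each of (i) and (ii) is equivalent to the existence of an admissible series of $\G$. Such a series clearly gives (iii).

Conversely, assume (iii). Then $G_1$ and $G_2$ are soluble. By repeating terms we turn the two series into an elementary series of $\G$ with layers of two kinds. A layer of the first kind consists of a factor of one $G_i$ that is avoided by $H$, with the zero space at the other vertex. A layer of the second kind consists of the two factors that contain a non-trivial factor $V$ of $H$. If a non-zero subspace in a layer cannot be transported into the edge space, then its monodromy group is a section of $G_1$ or $G_2$. If it can, then its monodromy group is isomorphic to $\Mon(U)$ for some $U\le V$. So the series is admissible. Decidability follows from Remark \ref{decidable}.
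\end{proof}

In the following situations the condition on the monodromy groups takes a simpler form or disappears.

\begin{cor}\label{cases}
The amalgam $(G_1,G_2;H)$ embeds in a finite soluble group if $G_1$ and $G_2$ have compatible elementary series such that each non-trivial factor $V$ of the induced series of $H$, of exponent $p$ say, satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $|V|$ equals $p$, $4$ or $9$;
\item[(ii)] $|V|=p^2$, and the automorphisms of $V$ induced by its stabilizers in $G_1$ and $G_2$ generate a soluble group;
\item[(iii)] every $g\in G_1\cup G_2$ either centralizes $V$ or satisfies $|V\cap gVg^{-1}|\le p$;
\item[(iv)] every partial automorphism of $V$ given by $G_1$ is a restriction of one given by $G_2$.
\end{itemize}
\end{cor}

\begin{proof}
The monodromy group of a line is abelian, and $GL_2(\F_2)$ and $GL_2(\F_3)$ are soluble. This settles (i) and (ii). In case (iii) the monodromy group of any subspace of dimension at least $2$ is trivial. In case (iv) all monodromy groups are sections of $G_2$.
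\end{proof}

\begin{exa}
Let $G_i=\F_{p^{n_i}}\rtimes\F_{p^{n_i}}^*$, where $n_1,n_2\ge2$ and $n_1$ is odd. Let $H$ be an elementary abelian group of order $p^2$, embedded in $G_1$ and $G_2$ in any way. The elements $x\in\F_{p^{n_1}}$ with $xH\subseteq H$ form a subfield whose degree divides both $2$ and $n_1$. So the stabilizer of $H$ in $G_1$ acts on $H$ by scalars, while its stabilizer in $G_2$ acts as a cyclic group. By Corollary \ref{cases}(ii) the amalgam embeds in a finite soluble group.
\end{exa}

The next two examples show that in Theorem \ref{amalgam} one can dispense neither with the proper subspaces nor with the series.

\begin{exa}
Let $U=\F_2^3$, and let $s_1,s_2$ generate $GL(U)$. Put $G_i=(U\oplus\F_2[\langle s_i\rangle])\rtimes\langle s_i\rangle$ and $H=U\oplus\F_2\cdot1$. The normalizer of $H$ in each $G_i$ centralizes $H$. However, $U$ is normal in both groups, and together they induce the simple group $GL(U)$ on it. So the amalgam embeds in no soluble group.
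\end{exa}

\begin{exa}\label{perfect}
Let $G=S_4*_{D_8}S_4$, where the normal four-subgroups of the two factors are the two different four-subgroups of $D_8$. Every finite subgroup of $G$ embeds in $S_4$ and so has a soluble automorphism group. However, the last non-trivial term of any elementary series of $S_4$ is its normal four-subgroup. So the factors have no compatible elementary series, and the amalgam embeds in no soluble group.
\end{exa}

Thus the class of finite soluble groups does not have the amalgamation property. It does have the weak amalgamation property, in the following sense.

\begin{cor}\label{weak}
Every finite soluble group $H$ is contained in a finite soluble group $B$ with the following property: any two finite soluble groups containing $B$ have embeddings in a common finite soluble group that agree on $H$.
\end{cor}

\begin{proof}
An elementary series of a finite soluble group containing $H$ determines a \emph{pattern}, by which we mean the induced series of $H$ together with the set of partial automorphisms induced on each of its factors. There are finitely many patterns. For a finite soluble group $X\ge H$ let $\Pi(X)$ be the set of patterns that arise from finite soluble groups containing $X$. This set is non-empty, and it can only shrink when $X$ is enlarged. Choose $B$ with $\Pi(B)$ minimal. If $X_1,X_2\ge B$, then $\Pi(X_1)=\Pi(B)=\Pi(X_2)$. So there are finite soluble groups $G_i\ge X_i$ with elementary series of the same pattern, and Corollary \ref{cases}(iv) applies to $(G_1,G_2;H)$.
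\end{proof}

\begin{rem}
The groups constructed above involve the prime $2$ and the multiplicative groups of large finite fields. So our proof does not give the analogue of Theorem \ref{amalgam} for soluble $\pi$-groups, where $\pi$ is a prescribed set of primes.
\end{rem}

\end{document}
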